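\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\de}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\CT}{\operatorname{CT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Toeplitz determinants with many singularities]{Asymptotics of Toeplitz determinants with a growing number of Fisher-Hartwig singularities}
\author{Claude}
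\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Basor-Tracy formula for $n$-dimensional Toeplitz determinants, proved by Deift, Its, and Krasovsky for a fixed symbol, to symbols in which the number $m$ of Fisher-Hartwig singularities grows with $n$. Our constants do not depend on $m$, which can be as large as $cn/\ln n$. The sum runs over a larger set of representations of the symbol, and each term is expanded to all orders. For a class which includes positive symbols we also expand the logarithm of the determinant, with a remainder of optimal form; for root singularities this reaches $m=cn$. In particular, for evenly spread singularities of a positive symbol the classical formula holds if $m=o(\sqrt n)$, and this is sharp.
\end{abstract}

\maketitle

\section{Introduction}
Denote by $D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1}$ the Toeplitz determinant formed from the Fourier coefficients of a function $f$ on the unit circle. Up to a constant factor, a symbol with Fisher-Hartwig singularities at the points $z_1,\dots,z_m$ of the circle, numbered counterclockwise, is a product $f=f_+f_-$,
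\begin{equation}\label{f}
f_+(z)=e^{V_+(z)}\prod_{j=1}^m\Big(1-\frac z{z_j}\Big)^{a_j},\qquad
f_-(z)=e^{V_-(z)}\prod_{j=1}^m\Big(1-\frac{z_j}z\Big)^{b_j}.
\end{equation}
Here the branches are principal, $V_\pm(z)=\sum_{k\ge1}V_{\pm k}z^{\pm k}$, $V=V_++V_-$, and
\[
a_j=\al_j+\bt_j,\qquad b_j=\al_j-\bt_j,\qquad \Re\al_j>-1/2,\quad \bt_j\in\mathbb C.
\]
Thus $\al_j$ describes a root singularity and $\bt_j$ a jump. We call $f$ \emph{positive} if $\al_j$, $i\bt_j$, and $V$ are real. Set
\begin{multline}\label{R}
\cR_n(\bt)=e^{\sum_{k\ge1}kV_kV_{-k}}\prod_{j\ne l}\Big(1-\frac{z_l}{z_j}\Big)^{-a_jb_l}\\
\times\prod_{j=1}^m n^{a_jb_j}e^{-b_jV_+(z_j)-a_jV_-(z_j)}\frac{G(1+a_j)G(1+b_j)}{G(1+a_j+b_j)},
\end{multline}
where $G$ is Barnes' function. A vector is \emph{neutral} if its entries add up to zero. For neutral $k\in\mathbb Z^m$, the substitution $\bt\to\bt+k$ divides $f$ by the constant $\mathbf z^k=\prod z_j^{k_j}$, and we call $\bt+k$ a \emph{representation} of $f$. Let $\mathcal M$ be the set of such $k$ which minimize $\sum(\Re\bt_j+k_j)^2$.

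The relation $D_n(f)\sim\cR_n(\bt)$ goes back to Fisher and Hartwig \cite{FH}. It was established in various ranges of parameters by Widom \cite{W}, Basor \cite{B}, and B\"ottcher and Silbermann \cite{BS}, and for $\mathcal M=\{0\}$ by Ehrhardt \cite{E}. The general case, conjectured in \cite{BT}, is as follows.

\begin{theorem}[Deift, Its, Krasovsky \cite{DIK}]\label{old}
Let $f$ be fixed and $V\in C^\infty$. Suppose that none of $a_j+k_j$, $b_j-k_j$, $k\in\mathcal M$, is a negative integer. Then, as $n\to\infty$,
\begin{equation}\label{BT}
D_n(f)=\sum_{k\in\mathcal M}\mathbf z^{nk}\,\cR_n(\bt+k)(1+o(1)).
\end{equation}
\end{theorem}

Subsequent work has relaxed the smoothness of $V$ \cite{DIK2} and has allowed the singularities to approach each other. See Claeys and Krasovsky \cite{CK} for two merging points, Fahs \cite{F} for estimates up to bounded factors, and \cite{BF,CMNN} for mesoscopic separation. In all these results $m$ is fixed and the constants depend on it. Bradinoff and Duits \cite{BD} treat much more general symbols, but obtain bounds rather than asymptotics. Our purpose is to let $m$ grow with $n$.

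Fix $A>0$. From now on $C$, $c$, and implied constants are positive and \emph{depend only on $A$}. The symbol may depend on $n$ in any way, subject to the following conditions, in which $0<\de\le1/10$ and $\lb\ge1$ may also depend on $n$.
\begin{enumerate}
\item[(i)] $|\al_j|,|\bt_j|\le A$, and all $a_j$, $b_j$ are at distance at least $e^{-\lb}$ from the negative integers.
\item[(ii)] The arcs between the $z_j$ have length at least $10\de$, and $V$ is analytic in the annulus $e^{-2\de}\le|z|\le e^{2\de}$.
\item[(iii)] $e^{-\lb}\le|f_+/f_-|\le e^{\lb}$ at the points of this annulus whose distance from every $z_j$ is at least $\de/20$.
\end{enumerate}
The large parameter is
\[
N=n\de.
\]
Note that $m\le1/\de$.

\begin{remark}\label{size}
Let $\sum|V_k|e^{2\de|k|}\le A$. Then (iii) holds with
\[
\lb=C\Big(\ln(m+1)+\ln\frac1\de\,\max_j\Big|\sum_{l\le j}\Re\bt_l\Big|+\max_j\Big|\sum_{l\le j}\Im\al_l\Big|\Big).
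\]
Indeed, the coefficient of $\al_l$ in $\ln(f_+/f_-)$ is $\ln(-z/z_l)$. That of $\bt_l$ has real part $\ln|(z-z_l)^2/z|$ and imaginary part $O(\de/|z-z_l|)$. It remains to sum by parts. In particular, (iii) always holds with $\lb=O(m\ln(1/\de))$. If the $\al_j$ are real and $\Re\sum\bt_j$ is bounded, we can pass to a representation with bounded partial sums of $\Re\bt_l$, and then $\lb=O(\ln(1/\de))$ suffices. For positive symbols we can take $\lb=O(\ln(m+1))$, and $\lb=O(1)$ if in addition $\bt=0$.
\end{remark}

Near $z_j$ we use the coordinate $u=\ln(z/z_j)$ and the discs $U_j=\{|u|<\de\}$, $U_j'=\{|u|\le2\de\}$. Define $\mu_j$, an analytic function $h_j$ on $U_j'$ with $h_j(0)=0$, and $y_j$ by
\begin{equation}\label{y}
\frac{f_+}{f_-}=\mu_j(-u)^{a_j}u^{-b_j}e^{h_j(u)},\qquad
y_j=z_j^n\mu_j\,n^{-2\bt_j}\frac{\Ga(1+a_j)}{\Ga(1+b_j)}.
\end{equation}
In (\ref{Wp}) we define Laurent polynomials $W_p(x_1,\dots,x_m)$, $p\ge1$. They are finite sums of residues, are homogeneous of degree $0$ in $x$, and do not depend on $n$, $\de$, $\lb$. Writing $\CT$ for the constant term in $x$, define $E_p=E_p(\bt)$ by the formal identity
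\begin{equation}\label{Ep}
\exp\sum_{p\ge1}E_pt^p=\CT\,\exp\sum_{p\ge1}W_p(x)t^p.
\end{equation}
For example,
\begin{equation}\label{W1}
E_1=W_1=\sum_ja_jb_j\Big(\sum_k|k|V_kz_j^k+\sum_l\al_l+\sum_{l\ne j}\bt_l\frac{z_j+z_l}{z_j-z_l}\Big).
\end{equation}

The relevant representations are now selected by their Coulomb potential. For neutral $r\in\mathbb R^m$ put
\begin{equation}\label{Phi}
\Phi_r(z)=2\sum_jr_j\ln\max\Big(|z-z_j|,\frac\lb n\Big),\qquad
\|r\|=\max_j\,\operatorname*{osc}_{U_j'}\Phi_r.
\end{equation}
In Section \ref{secmain} we prove our main result.

\begin{theorem}\label{main}
There are constants $c$, $C$, $C_*$ with the following property. Assume (i)--(iii) with $\ln n\le\lb\le cN$, and let $\cN$ be the set of neutral $k\in\mathbb Z^m$ with $\|k\|\le4C_*\lb$. Then, for any $m$ and any integer $1\le K\le\lb$,
\begin{equation}\label{mainf}
D_n(f)=\sum_{k\in\cN}\mathbf z^{nk}\,\cR_n(\bt+k)
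\exp\Big\{\sum_{p=1}^{K-1}\frac{E_p(\bt+k)}{n^p}+\varepsilon_k\Big\},
\end{equation}
where $\varepsilon_k=O\big(m\lb^2(C\lb/N)^K+e^{-\lb}\big)$. For $K=[\lb]$ we have $\varepsilon_k=O(e^{-\lb})$.
\end{theorem}

\begin{remark}
If $\lb=O(\ln n)$, it is enough that the singularities be $C\ln n/n$ apart, so that $m$ can be of order $n/\ln n$. If $m\lb^3=o(N)$, the case $K=1$ is (\ref{BT}) with $\cN$ in place of $\mathcal M$. For a fixed symbol with analytic $V$, we recover Theorem \ref{old} by taking for $\lb$ a large multiple of $\ln n$. An expansion over representations beyond $\mathcal M$ was conjectured, for fixed symbols, by Kozlowski \cite{K}.
\end{remark}

\begin{example}
The set $\mathcal M$ need not contain the largest term once $m\ge C\ln n$. By (\ref{R}),
\[
\Big|\frac{\cR_n(\bt+e_j-e_l)}{\cR_n(\bt)}\Big|=\frac{|b_ja_l|}{n^2|z_j-z_l|^2}\Big|\frac{y_j}{y_l}\Big|.
\]
Let $m$ be even, $z_j=e^{i\pi(2j-1)/m}$, $\al_j=0$, $V=0$, and $\bt_j=\frac14\operatorname{sgn}\Im z_j$. Then $\mathcal M=\{0\}$, but for $z_j$, $z_l$ nearest to $-i$, $i$ this ratio is at least $ce^{cm}/n$.
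\end{example}

As in (\ref{BT}), the terms of (\ref{mainf}) may cancel, and the error is then small only relative to the sum of their moduli. The next theorem is free of this drawback. Let
\[
\kappa=\max_{j,l}|y_j/y_l|^{1/2}.
\]
For positive symbols $|y_j|=1$, so $\kappa=1$. For a fixed symbol $\kappa$ is of order $n^{\max|\Re\bt_j-\Re\bt_l|}$, and $\kappa=o(n)$ is Ehrhardt's condition.

\begin{theorem}\label{log}
Assume (i)--(iii) and $\lb+\kappa\le cN$. Then $D_n(f)\ne0$ and, for any $m$ and any integer $1\le K\le cN$,
\begin{equation}\label{logf}
\ln\frac{D_n(f)}{\cR_n(\bt)}=\sum_{p=1}^{K-1}\frac{W_p(y)}{n^p}
+O\Big(m(\lb+\ln\kappa)^2\Big(C\frac{\lb+\kappa+K}N\Big)^K+\frac{e^{-cN}}\de\Big)
\end{equation}
for a suitable branch of the logarithm.
\end{theorem}

For positive symbols without jumps this applies as soon as $N\ge C$, that is, up to a positive density of singularities. With $K=[cN]$ the whole remainder is $O(e^{-cN}/\de)$, which tends to zero if $N\ge C\ln n$.

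\begin{corollary}\label{cor}
Let $f$ be positive, $|\al_j|,|\bt_j|\le A$, $\sum|V_k|e^{2\de|k|}\le A$, and let (ii) hold. If $N\ge C(m+\ln n)$, then
\[
D_n(f)=\cR_n(\bt)\big(1+O(m/N)\big).
\]
In particular, $D_n(f)\sim\cR_n(\bt)$ if $\de$ is of order $1/m$ and $m=o(\sqrt n)$.
\end{corollary}

\begin{example}
The last two statements are sharp. Let $f(z)=f_0(z^m)$, $m\ge7$, $n=qm$, and $\de=\pi/(5m)$. Then $D_n(f)=D_q(f_0)^m$. For $f_0=|1-z|^2$ we get $D_n/\cR_n=(1+m/n)^m$, which tends to $1$ only if $m=o(\sqrt n)$.

For $f_0=(1-z)^{1/2}(1-1/z)^{-1/2}$ we have $\lb=O(1)$, and all the $y_j$ are equal. Cauchy's determinant gives $D_{q+1}(f_0)D_{q-1}(f_0)/D_q(f_0)^2=q^2/(q^2-1/4)$. Comparing second differences in $q$, we find
\[
\ln\frac{D_n(f)}{\cR_n}=-\frac m4\int_0^\infty e^{-qt}\tanh^2\frac t4\,\frac{dt}t
=-2m\int_0^\infty\ln\Big(1+\frac{s^2}{q^2}\Big)\frac{s\,ds}{\sinh2\pi s}.
\]
By uniqueness of asymptotic expansions at fixed $m$, the series in (\ref{logf}) is obtained by expanding the logarithm under the integral. Every Taylor remainder of $\ln(1+x)$ has constant sign for $x>0$, and has modulus at least $\ln(5/2)$ for $x\ge4$. So \emph{every} truncation has an error of at least $cme^{-4\pi q}$, which is of order $e^{-20N}/\de$. Thus the last term of (\ref{logf}) is optimal up to the value of $c$, and $n/\ln n$ is the exact order of $m$ up to which the series gives $D_n(f)$ within a factor $1+o(1)$. We prove this optimality only for (\ref{logf}), not for (\ref{mainf}).
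\end{example}

In Sections \ref{secmodel} and \ref{secexact} we write $D_n(f)$ exactly as a value of a Laurent series in $m$ variables, whose terms correspond to representations. This construction adapts the formula of Geronimo, Case, Borodin, and Okounkov \cite{GC,BO}, Widom's variational formula \cite{W2}, and the Fourier and Fredholm representations of isomonodromic tau functions \cite{GIL,CGL}. Section \ref{secRH} is a steepest descent analysis \cite{DZ,DVZ}, uniform in $m$. Two further difficulties are specific to large $m$, and are resolved in Section \ref{secmain}. First, each term is an $m$-fold integral of a function whose argument has large oscillation; Lemma \ref{heat} controls such integrals in any dimension. Secondly, there are exponentially many terms; we sum them by means of an obstacle problem. Theorem \ref{old} is used only to fix one constant, for positive symbols.

\section{Model Riemann-Hilbert problem}\label{secmodel}
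Let $\psi$ be the confluent hypergeometric function of the second kind, and
\[
F(a,b;\ze)=\ze^a\psi(a,1+a-b,\ze)\sim\sum_{p\ge0}\frac{(a)_p(b)_p}{p!\,(-\ze)^p},\qquad \ze\to\infty,\quad|\arg\ze|<\frac{3\pi}2.
\]
We use standard properties of this function \cite[Ch.~13]{NIST}. It is entire and symmetric in $a,b$, it is $O((|\ze^a|+|\ze^b|)|\ln\ze|)$ at zero, and for $x>0$
\[
F(a,b;-x+i0)-F(a,b;-x-i0)=\frac{2\pi i\,e^{-x}x^{a+b-1}}{\Ga(a)\Ga(b)}F(1-a,1-b;x).
\]
The following is a form of the parametrix of \cite{DIK}:
\[
\Psi(\ze)=\begin{pmatrix}F(-a,b;-\ze)&-\frac b\ze F(1+a,1-b;\ze)\\[2pt]
\frac a\ze F(1-a,1+b;-\ze)&F(a,-b;\ze)\end{pmatrix}\sim I+\sum_{p\ge1}\frac{\Psi_p}{\ze^p}.
\]
Here $\Psi_1=\left(\begin{smallmatrix}-ab&-b\\a&ab\end{smallmatrix}\right)$. On the real line, oriented to the right, $\Psi_+=\Psi_-J$, where
\begin{equation}\label{J}
\begin{aligned}
J&=\begin{pmatrix}1&\omega\\0&1\end{pmatrix},&\omega&=-\frac{2\pi i\,e^\ze(-\ze)^{a-b}}{\Ga(1+a)\Ga(-b)},&&\ze<0,\\
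J&=\begin{pmatrix}1&0\\\omega&1\end{pmatrix},&\omega&=\frac{2\pi i\,e^{-\ze}\ze^{b-a}}{\Ga(-a)\Ga(1+b)},&&\ze>0.
\end{aligned}
\end{equation}
For small $a,b$ we have $\Psi=O(|\ze|^{-1/8})$ at zero, so $\det\Psi=1$. By analytic continuation, $\det\Psi=1$ for all $a,b$. The restrictions of $\Psi$ to the upper and lower half-planes will be continued to the \emph{sectors} $|\arg\ze\mp\pi/2|\le5\pi/8$.

Hankel's integral and the reflection formula give, for $M\ge1$ and $|s|\le2M$,
\begin{equation}\label{Gam}
\frac1{|\Ga(s)|}\le e^{CM}M^{-\Re s},\qquad
|\Ga(s)|\le\frac{e^{CM}M^{\Re s}}{\operatorname{dist}(s,\{0,-1,\dots\})}.
\end{equation}
The representations in $\cN$ have unbounded exponents, so we need estimates which are uniform in $a,b$. We write $\si_3=\operatorname{diag}(1,-1)$.

\begin{lemma}\label{model}
Let $M=1+|a|+|b|$ and $L\ge C_0M$, with $C_0$ a large absolute constant. The following functions exist and depend analytically on $a,b$.

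(a) A matrix $P=P^L$, analytic off $[-L,L]$, with $P(\infty)=I$, $\det P=1$, and at most logarithmic singularities at $\pm L$, such that $P\Psi^{-1}$ is analytic near $(-L,L)$. For $|\ze|\ge2L$ we have $P=O(e^{CM})$. The Laurent coefficients of $P$ at infinity satisfy
\begin{equation}\label{coef}
P^L_p=\Psi_p+O\big(e^{-L/4}(4L)^p\big),\qquad 1\le p\le L/8.
\end{equation}

(b) A function $\gamma=O(M^2/|\ze|)$, analytic for $|\ze|\ge L/4$, such that $\Psi=(I+O(M/L))e^{\gamma\si_3}$ for these $\ze$ in both sectors.
\end{lemma}

\begin{proof}
The contiguous relations give $\Psi_{22}'=a\Psi_{12}/\ze$ and, for $v=\Psi_{12}/\Psi_{22}$,
\[
v'=v+\big(b+(a-b)v-av^2\big)/\ze.
\]
Let $\ze$ be in the upper sector, with $|\ze|/M$ large. The ray $\ze+e^{i\pi/4}\mathbb R_+$ stays at distance at least $|\ze|\sin(\pi/8)$ from zero. As we come in along it from infinity, where $v=0$, the derivative of $|v|$ with respect to arclength is at most $-|v|/\sqrt2+CM(1+|v|)^2/|\ze|$. Hence $v=O(M/|\ze|)$, and integration gives $\ln\Psi_{22}=O(M^2/|\ze|)$. The lower sector is similar. The first column is reduced to the second by $(a,b,\ze)\to(b,a,-\ze)$. Since $\det\Psi=1$,
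\begin{equation}\label{Psias}
\Psi=\big(I+O(M/|\ze|)\big)\Psi_{22}^{-\si_3},\qquad\ln\Psi_{22}=O(M^2/|\ze|).
\end{equation}
By (\ref{Gam}), $|\omega|\le e^{-3|\ze|/4}$ for such $\ze$ within the angle $\pi/8$ of the real line.

Define $P\Psi^{-1}$ as the solution, normalized at infinity, of the problem with the jump $\Psi J^{-1}\Psi^{-1}=I+O(e^{-|\ze|/2})$ on $\mathbb R\setminus[-L,L]$. This is a small-norm problem with an analytic jump. So $P\Psi^{-1}=I+O(e^{-L/3})$ uniformly for $|\ze|\ge2L$. Cauchy's formula on $|\ze|=4L$ now shows that $P^L_p\to\Psi_p$ as $L\to\infty$, and that $P_p^{2L}-P_p^L=O(e^{-L/4}(4L)^p)$. Summation over $L,2L,4L,\dots$ gives (\ref{coef}).

For (b), take $\gamma=-\ln P^{L/8}_{22}$ and use (\ref{Psias}). Continuation across the real line changes $\Psi_{22}$ only by $\pm\omega\Psi_{21}$, which is exponentially small.
\end{proof}

We also use the matrix
\begin{equation}\label{sharp}
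P^\sharp=P+\sum_{1\le p\le L/8}(\Psi_p-P^L_p)\ze^{-p}=P+O(e^{-L/8}),\qquad|\ze|\ge2L,
\end{equation}
whose first $[L/8]$ Laurent coefficients are exactly the $\Psi_p$.

\begin{lemma}\label{cov}
(a) Let $\xi$ be analytic with $|\xi|\le1/4$ in a disc about zero. Put $\si=\ze(1+\xi)$ and $\Theta=\ze\xi+(a-b)\ln(1+\xi)$. Then $\Psi(\si)e^{\Theta\si_3/2}\Psi(\ze)^{-1}$ is analytic in the disc. Here $\Psi(\si)$ is continued from the half-plane containing $\ze$.

(b) If $\varpi^{-2}=-(1+a)b\ne0$, then $P(a+1,b-1;\ze)(\varpi\ze)^{\si_3}P(a,b;\ze)^{-1}$ is entire.
\end{lemma}

\begin{proof}
By (\ref{J}), neither product has a jump, and in (b) the points $\pm L$ are removable. For small $a,b$ both products are $O(|\ze|^{-1/4})$ at zero. Hence their negative Laurent coefficients vanish, first for small $a,b$, and then in general by analytic continuation.
\end{proof}

\section{Toeplitz determinants and Laurent series}\label{secexact}
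In this section and the next we assume only (ii). Put $M_j=1+|a_j|+|b_j|$.

\subsection{The function $\tau$}
Let $L\ge C_0\max M_j$, let $t\in\mathbb C$ with $|t|\le\de/(4L)$, and let $x\in(\mathbb C\setminus0)^m$. Near $z_j$ set
\[
\ze=u/t,\qquad P=P^L(a_j,b_j;\ze),\qquad\cD=(x_je^{h_j})^{-\si_3/2}.
\]
Let $H^2(U)$ be the Hardy space of row vectors on $U=\bigcup U_j$. Let $\Pi$ be the projection of $L^2(\partial U)$ onto $H^2(U)$ given by the Cauchy integral in $z$ over all of $\partial U$. Let $\Pi_0$ be the projection given by the Cauchy integral in $u$, on each circle separately. On $H^2(U)$ define
\[
Sv=\Pi_0[vP^{-1}]P-v,\qquad\cL v=v+\Pi[(Sv)\cD]\cD^{-1},\qquad\tau(x,t)=\det\cL.
\]
The operator $S$ is a direct sum of $m$ blocks with the kernels
\begin{equation}\label{S}
\frac{P(u')^{-1}P(u)-I}{2\pi i\,(u'-u)},
\end{equation}
where we regard $P$ as a function of $u$. These kernels are analytic for $|u|,|u'|\ge\de/2$, so $S$ is trace class. The function $\tau$ is analytic in $x$, $t$, and the parameters of $f$. It is homogeneous of degree $0$ in $x$, and $\tau(x,0)=1$. (A change of sign of $x_j^{1/2}$ only conjugates $\cL$.)

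Replacing $P$ by $P^\sharp$, we obtain $S^\sharp$, $\cL^\sharp$, $\tau^\sharp$. We define $W_p$ by
\begin{equation}\label{Wp}
\ln\tau^\sharp(x,t)=\sum_{1\le p\le L/8}W_p(x)t^p+\cdots,\qquad t\to0.
\end{equation}
Expanding $\operatorname{tr}\ln\cL^\sharp$, we see that $W_p$ is a finite sum of residues at the $z_j$, which involves only $\Psi_1,\dots,\Psi_p$. In particular, it does not depend on $L$ or $\de$. To first order $S^\sharp v=t\,v(0)\Psi_1/u$. Hence $W_1=-\frac12\sum_j h_j'(0)\operatorname{tr}(\Psi_1\si_3)=\sum_j a_jb_jh_j'(0)$, which is (\ref{W1}).

\begin{lemma}\label{fact}
We have $\tau\ne0$ if and only if
\begin{equation}\label{X}
X=ZP\cD\quad\text{on }\partial U
\end{equation}
for some $Z$ analytic in $U$ and some $X$ analytic outside $U$ with $X(\infty)=I$. In that case, for $\chi\in H^2(U)$,
\begin{gather}
\cL^{-1}(\chi\cD^{-1})=\Pi_0\big[\Pi[\chi X^{-1}]X\cD^{-1}\big],\label{inv}\\
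x_j\frac{\partial\ln\tau}{\partial x_j}=\frac1{2\pi i}\oint_{\partial U_j}(X^{-1}X')_{11}\,dz.\label{diff}
\end{gather}
\end{lemma}

\begin{proof}
We have $\cL v=\Pi[\tilde vP\cD]\cD^{-1}$, where $\tilde v=\Pi_0[vP^{-1}]$ and $v=\Pi_0[\tilde vP]$. If $\cL$ is invertible, solve $\Pi[ZP\cD]=I$ to obtain (\ref{X}). Conversely, (\ref{X}) implies $\det X=1$, and $\tilde v=\Pi[\chi X^{-1}]Z$ solves $\Pi[\tilde vP\cD]=\chi$. So $\cL$ is onto, hence invertible, and (\ref{inv}) holds.

Let $e=-\si_3/2$ on $U_j$ and $e=0$ on the other discs, so that $x_j\partial_{x_j}\cD=\cD e$. Then $(x_j\partial_{x_j}\cL)\cL^{-1}$ is similar to $\chi\mapsto\Pi[(\Pi[\chi X^{-1}]X-\chi)e]$. The operator in the round brackets has the smooth kernel $(X(s)^{-1}X(z)-I)/(2\pi i(s-z))$, and this integral operator annihilates $\ker\Pi$. So the trace can be computed on $L^2(\partial U)$, by integrating over the diagonal. Since $\operatorname{tr}X^{-1}X'=0$, the result is (\ref{diff}).
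\end{proof}

We extend $X$ into $U$ by (\ref{X}).

\subsection{An exact formula}
Now let $t=1/n$, $\rho=\de/8$, and $L=n\rho=N/8$. Let $\Ga_j^+$ and $\Ga_j^-$ be the segments $-\rho<u<0$ and $0<u<\rho$ at $z_j$, oriented outwards. Let $\Ga_0^\pm$ be the circles $|z|=e^{\mp\rho}$, oriented counterclockwise. Put $\Ga^\pm=\bigcup_{j\ge0}\Ga_j^\pm$, $\Ga=\Ga^+\cup\Ga^-$, $\phi=z^nf_+/f_-$, and
\[
w=\pm\phi^{\pm1}\quad\text{on }\Ga_0^\pm,\qquad
w=(x_je^{h_j})^{\pm1}\omega(a_j,b_j;nu)\quad\text{on }\Ga_j^\pm.
\]
Then $X$ has the jumps $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ on $\Ga_j^+$ and $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$ on $\Ga_j^-$, $j\ge1$. By (\ref{y}), (\ref{J}), and the reflection formula,
\begin{equation}\label{wphi}
w=\phi^{\pm1}(u-i0)-\phi^{\pm1}(u+i0)\quad\text{on }\Ga_j^\pm,\qquad\text{if }x=y.
\end{equation}
Let $\iota=1$ on $\Ga^+$ and $\iota=2$ on $\Ga^-$. Let $\cK_*$ be the operator on $L^2(\Ga_0^+\cup\Ga_0^-)$ given by
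\begin{equation}\label{Kstar}
\cK_*v(z)=\frac1{2\pi i}\int\frac{(X(s)^{-1}X(z))_{3-\iota(s),\iota(z)}}{s-z}\,w(s)v(s)\,ds.
\end{equation}
The fraction is analytic near the circles, since it involves only the first column of $X$ on $\Ga_0^+$ and only the second on $\Ga_0^-$.

All contours in this paper are contained in connected Ahlfors regular sets with an absolute regularity constant. Therefore Cauchy operators on them and between them have uniformly bounded $L^2$ norms \cite{Da}.

\begin{proposition}\label{exact}
There is a function $\tau_*(x)$, analytic on $(\mathbb C\setminus0)^m$, which equals $\tau\det(I-\cK_*)$ wherever $\tau\ne0$. If no $a_j$, $b_j$ is a negative integer, then
\[
D_n(f)=\cR_n(\bt)\,e^{\varkappa}\,\tau_*(y),\qquad\varkappa=O(me^{-L/4}).
\]
\end{proposition}

\begin{proof}
Write $V=V^{(1)}+iV^{(2)}$ with $V^{(1)}$, $V^{(2)}$ real on the circle, and include $V$ in the family $s_1V^{(1)}+s_2V^{(2)}$. We will construct $\tau_*$ and $\varkappa$ so that they are analytic in all the parameters. It is therefore enough to verify the identities for $|x_j|=1$ and small real $\al_j$, $i\bt_j$, $s_1$, $s_2$. Then $f$ is positive and $w$ is uniformly small, also when $n$ increases with $\rho$ fixed.

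\emph{Step 1: definition of $\tau_*$.} On $L^2(\Ga)$ let
\[
\cK v(z)=\frac1{2\pi i}\int_{\Ga^\mp}\frac{w(s)v(s)}{s-z}\,ds,\qquad z\in\Ga^\pm.
\]
Write $w=\epsilon^2w^0$, where $\epsilon=(x_je^{h_j})^{\pm1/2}$ on $\Ga_j^\pm$ and $\epsilon=1$ on the circles. Let $\cK^0$ be zero on the circles, and let it act on each $\Ga_j^+\cup\Ga_j^-$ separately, by the formula for $\cK$ with $w^0du'/(u'-u)$ in place of $w\,ds/(s-z)$. Both operators have norm less than $1/2$. We have $\epsilon\cK\epsilon^{-1}=\cK^0+\mathcal Aw^0$, where the poles at $u'=u$ cancel in the kernel of $\mathcal A$. So this kernel continues analytically from $\Ga_j^\pm$ to the discs $\Omega_j^\pm=\{|u\pm\rho/2|\le3\rho/4\}$, and $\mathcal A$ is trace class. Set
\[
\tau_*=\det\big(I-\mathcal Aw^0(I-\cK^0)^{-1}\big).
\]
Let a subscript $\eta$ denote the compression of an operator to the complement of the sets $|u|<\eta$. These compressions converge strongly, and so
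\begin{equation}\label{cut}
\tau_*=\lim_{\eta\to0}\det(I-\cK_\eta)/\det(I-\cK^0_\eta).
\end{equation}

\emph{Step 2: analytic continuation.} For $Y=P$ (in the variable $u$) or $Y=X$, and for $s$ off the contour, Liouville's theorem gives
\begin{equation}\label{green}
\frac{Y(s)^{-1}Y(z)}{s-z}=\frac I{s-z}+(\text{the Cauchy integral of its jump in }z).
\end{equation}
In other words, the rows of the left-hand side solve the integral equation on the segments with a Cauchy kernel as the source.

The range of $\mathcal A$ lies in $\mathcal H=\bigoplus H^2(\Omega_j^\pm)\oplus L^2(\Ga_0^+\cup\Ga_0^-)$, so the determinant can be computed on $\mathcal H$. Let $v\in\mathcal H$ have the components $v_1$, $v_2$ on $\Omega_j^+$, $\Omega_j^-$, and let $\hat v=(I-\cK^0)^{-1}v$. Denote by $o_1$, $o_2$ the Cauchy integrals in $u$ of $w^0\hat v$ over $\Ga_j^-$, $\Ga_j^+$, respectively. By Cauchy's formula and (\ref{green}), the row $(o_1,o_2)$ is the integral of the kernel (\ref{S}) against $(v_1,0)$ on $\partial\Omega_j^+$, plus its integral against $(0,v_2)$ on $\partial\Omega_j^-$. Moreover,
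\[
\int_{\Ga_j^+}\mathcal A(z,u)\,w^0\hat v\,du=-\oint_{\partial\Omega_j^+}\mathcal A(z,u)\,o_2\,du,
\]
and the same holds for $\Ga_j^-$, $\Omega_j^-$, $o_1$. The first row of $P^{-1}$ and the second column of $P$ are analytic off $\overline{\Ga_j^+}$. The other row and column are analytic off $\overline{\Ga_j^-}$. Hence these formulae define a trace class operator on $\mathcal H$ which is analytic in $x$ and in all the parameters with $C_0M_j\le L$. This continues $\tau_*$.

Suppose that the two circles are deleted from $\Ga$. Then we can restrict the operator to $H^2(U)$, where $(o_1,o_2)=Sv$, and move the contours to $\partial U$. The part $du'/(u'-u)$ of $\mathcal A$ contributes nothing, since $Sv$ is analytic outside and vanishes at $u=\infty$. So the determinant becomes $\tau$. Taking the Schur complement with respect to the segments, and using (\ref{green}) for $X$, we obtain $\tau_*=\tau\det(I-\cK_*)$.

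\emph{Step 3: dependence on $n$.} Let $x=y$. Let $Q$ be the polynomial of degree less than $n$ such that $fQ=A_-+z^nA_+$, where $A_\pm$ are analytic inside and outside the circle, respectively, and $A_-(\infty)=1$. By Cramer's rule, $Q(0)=D_{n-1}/D_n$. The functions $v_1=A_+/f_+$ and $v_2=A_-/f_-$ satisfy
\[
v_2+\phi v_1=f_+Q,\qquad v_1+\phi^{-1}v_2=z^{-n}f_-Q.
\]
These identities continue $v_2$ up to $\Ga^+$ and $v_1$ up to $\Ga^-$, with growth $O(|z-z_j|^{-1/4})$. Put $v_2=f_+Q$ inside $\Ga_0^+$ and $v_1=z^{-n}f_-Q$ outside $\Ga_0^-$. By (\ref{wphi}), $v_2$ has the jump $wv_1$ on $\Ga^+$, and $v_1$ has the jump $wv_2$ on $\Ga^-$. Hence $v=v_\iota$ solves $(I-\cK)v=1_{\Ga^-}$, and
\[
\frac{D_{n-1}}{D_n}=v_2(0)=1+\ell(v),\qquad\ell(v)=\frac1{2\pi i}\int_{\Ga^+}wv\,\frac{ds}s.
\]
Replacing $n$ by $n-1$ multiplies $w$ by $s^{\mp1}$ on $\Ga^\pm$. Conjugate the new operator by the function equal to $1$ on $\Ga^+$ and to $z$ on $\Ga^-$. Since $z/(s(s-z))=1/(s-z)-1/s$, the result is $\cK-1_{\Ga^-}\otimes\ell$. So the numerator in (\ref{cut}) is multiplied by a factor which tends to $D_{n-1}/D_n$.

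In the denominator, treat $n$ as a real variable. The constants $n^{\pm(a_j-b_j)}$ in $w^0$ cancel in the determinant. Conjugation by $e^{-nu}$ on $\Ga_j^-$ puts all the dependence on $n$ into the kernel $e^{n(u'-u)}/(u'-u)$, whose derivative has rank one. Therefore the logarithmic derivative of the $j$th factor tends, boundedly, to
\[
-\frac1{2\pi i}\int_{\Ga_j^+}w^0\,(I-\cK^0)^{-1}1_{\Ga_j^-}\,du=\frac{\pi_j(n\rho)}n.
\]
Here $\pi_j(L)$ is the $22$ entry of the coefficient $P^L_1$ at $z_j$; we used that the second row of $P$ solves the equation with the source $1_{\Ga_j^-}$. Set
\[
\varkappa=-\sum_j\int_{n\rho}^\infty\big(\pi_j(L')-a_jb_j\big)\frac{dL'}{L'}.
\]
This is $O(me^{-L/4})$ by (\ref{coef}). We have shown that $D_n/(\cR_ne^\varkappa\tau_*(y))$ does not change as $n$ increases. As $n\to\infty$, $w^0\to0$ boundedly, so $\tau_*(y)\to1$. By Theorem \ref{old}, the ratio equals $1$.
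\end{proof}

Let $T_k(\bt)$ and $T_k^*(\bt)$, $k\in\mathbb Z^m$, be the terms of multidegree $k$ in the Laurent series of $\cR_ne^\varkappa\tau(x,1/n)$ and $\cR_ne^\varkappa\tau_*(x)$, evaluated at $x=y$. Thus
\begin{equation}\label{series}
D_n(f)=\sum_{k\in\mathbb Z^m}T_k^*(\bt).
\end{equation}

\begin{lemma}\label{shift}
Let $a_j,b_j\notin\mathbb Z$ and $D_n(f)\ne0$. Let $k\in\mathbb Z^m$ be neutral, and suppose that $L\ge C_0\max M_j$ and $\tau\not\equiv0$ for both $\bt$ and $\bt+k$. Then for all $l\in\mathbb Z^m$
\[
T_{k+l}(\bt)=\mathbf z^{nk}T_l(\bt+k),\qquad T^*_{k+l}(\bt)=\mathbf z^{nk}T^*_l(\bt+k).
\]
\end{lemma}

\begin{proof}
Mark the objects for $\bt+k$ with a tilde, and let $\tilde x_j/\tilde y_j=x_j/y_j$. We have $\tilde\phi=\chi^2\phi$, where $\chi=\mathbf z^{-k/2}\prod(z-z_j)^{k_j}$. Hence $\tilde w=\chi^{\pm2}w$ on $\Ga^\pm$. It follows that near $z_j$ the matrix $\cD\chi^{-\si_3}\tilde\cD^{-1}$ equals $\pm(\tilde\omega/\omega)^{-\si_3/2}$, with $\omega$ as for $\ze<0$. By repeated use of Lemma \ref{cov}(b), $P\cD\chi^{-\si_3}(\tilde P\tilde\cD)^{-1}$ is analytic in $U$. Therefore
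\[
\tilde X=\chi(\infty)^{\si_3}X\chi^{-\si_3}.
\]
By (\ref{diff}), $\tilde\tau(\tilde x)=\mathrm{const}\cdot\tau(x)\prod(x_j/y_j)^{-k_j}$. By (\ref{Kstar}), $\tilde\cK_*$ is similar to $\cK_*$, so the same relation, with the same constant, holds for $\tau_*$. To find the constant, set $x=y$ and use Proposition \ref{exact} together with $D_n(f)=\mathbf z^{nk}D_n(\tilde f)$.
\end{proof}

\section{Asymptotic analysis of the Riemann-Hilbert problem}\label{secRH}
We return to general $L$ and $0<|t|\le\de/(4L)$. Assume that
\begin{equation}\label{Lam}
M_j\le\Lambda,\qquad|h_j(u)|\le\Lambda\quad\text{for }|u|\le3\de/2,\qquad L\ge C_1\Lambda,
\end{equation}
where $C_1$ is a large constant. We first record a rough bound. Each block of $S^\sharp$ has singular values at most $e^{C\Lambda-ci}$, $i=0,1,\dots$, because its kernel is analytic. Hence
\begin{equation}\label{rough}
\ln|\tau^\sharp(x,t)|\le Cm\Lambda^2\qquad\text{if }\big|\ln|x_j|\big|\le\Lambda\text{ for all }j.
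\end{equation}

\subsection{The $g$-function}
Let $\Delta_j=\{|\ze|<L/2\}\subset U_j$ and $\Delta=\bigcup\Delta_j$. Let $\Pi_\Delta$ be the Cauchy projection in $z$ for $\Delta$. We look for functions $\xi_j$, analytic in $\Delta_j$, and constants $c_j$ such that, in the notation of Lemmas \ref{model} and \ref{cov},
\begin{equation}\label{weld}
\Theta_j-h_j+2\Pi_\Delta[\gamma\circ\si]=c_j\quad\text{in }\Delta_j,\qquad j=1,\dots,m.
\end{equation}
Equivalently,
\[
\xi_j=\frac{H_j(\ze)-H_j(0)}\ze,\qquad H_j=h_j-(a_j-b_j)\ln(1+\xi_j)-2\Pi_\Delta[\gamma\circ\si].
\]
On each circle $\partial\Delta_j$ we use the Wiener norm (the sum of the moduli of the Fourier coefficients), and we take the maximum over $j$. If $\xi$ has norm at most $1/4$, the Laurent series of $\gamma_j$ shows that $\gamma_j\circ\si_j$ has norm $O(M_j^2/L)$.

Modulo a constant on each disc, $\Pi_\Delta$ is bounded uniformly in $m$. Indeed, its diagonal blocks differ from the Riesz projection in $\ze$ by analytic kernels. After subtraction of the value at $z_j$, the block $(j,l)$ has norm $O(\de^2/|z_j-z_l|^2)$, which is summable over $l$. So the right-hand side is an analytic map of the ball of radius $1/4$ into the ball of radius $C\Lambda/L$. By Cauchy's estimate it is a contraction on the ball of radius $1/8$. The fixed point solves (\ref{weld}), and it depends analytically on the parameters.

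On $\partial\Delta$ put $g=\gamma\circ\si-\Pi_\Delta[\gamma\circ\si]$. Then $g=\sum g_j$, where $g_j$ is analytic outside $\Delta_j$, vanishes at infinity, and is $O(M_j^2/L)$. Consequently
\begin{equation}\label{dip}
g_j(z)=\frac{p_j}{z-z_j}+O\Big(\frac{M_j^2L|t|^2}{|z-z_j|^2}\Big),\qquad|p_j|\le CM_j^2|t|,
\end{equation}
and the oscillation of $g$ on $U_j'\setminus\Delta_j$ is $O(\Lambda^2/L)$. Averaging (\ref{weld}) over $\partial\Delta_j$, we obtain
\begin{equation}\label{cg}
c_j=-2g(z)+O\Big(\frac{\Lambda^2}L\Big)\quad\text{on }U_j'\setminus\Delta_j,\qquad
c_j,\ g=O\Big(\frac{\Lambda^2}L\ln(m+1)\Big).
\end{equation}

\subsection{The small-norm problem}
\begin{proposition}\label{RH}
Assume (\ref{Lam}), and let $\big|\ln|x_j|-\Re c_j-s\big|\le1$ for all $j$ and some $s\in\mathbb R$. Then:

(a) $\tau\ne0$, and $x_j\partial_{x_j}\ln\tau=O(\Lambda/L)$ for all $j$;

(b) $\tau^\sharp=\tau\exp O(me^{-L/16})$;

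(c) if $t=1/n$, $L=N/8$, and $|\phi e^{2g-s}|^{\pm1}\le e^{-L/2}$ on $\Ga_0^\pm$, then $\tau_*=\tau\exp O(e^{-L/2}/\de)$.

If $|\al_j|,|\bt_j|\le A$, the same conclusions hold, with $g$ replaced by $0$, whenever $\Lambda^{-1}\le|x_j|e^{-s}\le\Lambda$ for all $j$.
\end{proposition}

\begin{proof}
Multiplication of $x$ by $e^s$ replaces $X$ by $e^{s\si_3/2}Xe^{-s\si_3/2}$, so it suffices to treat $s=0$. We look for $X$ in the form
\[
X=Re^{g\si_3}\quad\text{outside }\Delta,\qquad
X=R\,(x_je^{-c_j})^{\si_3/2}\Psi(\si_j)e^{\Theta_j\si_3/2}\cD\quad\text{in }\Delta_j.
\]
By Lemma \ref{cov}(a), $X\cD^{-1}P^{-1}$ is analytic in $\Delta_j$ if $R$ is. So the jump contour $\Sigma$ of $R$ consists of the circles $\partial\Delta_j$ and the segments $L/2<\pm\ze<L$. By (\ref{weld}), the jump on $\partial\Delta_j$, oriented clockwise, is
\[
(x_je^{-c_j})^{\si_3/2}\,\Psi(\si_j)e^{-\gamma_j(\si_j)\si_3}\,(x_je^{-c_j})^{-\si_3/2}=I+O(\Lambda/L).
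\]
On the segments, by (\ref{cg}), the jump is triangular and equal to $I+O(e^{C\Lambda-3L/8})$. The Cauchy operator on $\Sigma$ is bounded uniformly in $m$ and $t$. Hence $R$ exists, with $R(\infty)=I$, and $\tau\ne0$ by Lemma \ref{fact}.

For large $m$, $R$ need not be uniformly close to $I$. We use instead (\ref{green}) with $Y=R$. Solving that integral equation by a Neumann series, we see that
\begin{equation}\label{res}
\frac{R(z')^{-1}R(z)-I}{z'-z}
\end{equation}
is a bilinear form of norm $O(\Lambda/L)$ on $L^2(\Sigma)$, evaluated at the Cauchy kernels with poles at $z'$ and $z$. This has two consequences. First, taking $z'=z\in\partial U$, we get $R^{-1}R'=O(\Lambda/(L\de))$. Since $\oint g'dz=0$, part (a) follows from (\ref{diff}). Secondly, the operator $\mathcal G$ with the kernel $R(z')^{-1}R(z)/(z'-z)$ is uniformly bounded in $L^2$ on $\partial U$, and between any of the circles $|z|=\mathrm{const}$.

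For (b), put $\chi=(S^\sharp-S)v$. By (\ref{inv}),
\[
\cL^{-1}(\cL^\sharp-\cL)v=\Pi_0\big[\Pi[\chi\cD X^{-1}]X\cD^{-1}\big].
\]
On $\partial U$, the matrix $X\cD^{-1}$ is $R$ times a diagonal matrix with entries of modulus $e^{O(\Lambda)}$. So the right-hand side has norm at most $e^{C\Lambda}\|\chi\|$. By (\ref{sharp}), each block of $S^\sharp-S$ has trace norm at most $e^{C\Lambda-L/8}$. Thus $\cL^{-1}(\cL^\sharp-\cL)$ has norm at most $e^{-L/16}$ and trace norm at most $me^{-L/16}$.

For (c), note that $\cK_*$ is similar to multiplication by $we^{\pm2g}$ followed by components of $\mathcal G$. So, after this similarity, its norm is $O(e^{-L/2})$. Its image consists of functions analytic in the annuli $|\ln|z|\pm\rho|<\rho/4$, and the same bound holds on the boundaries of these annuli. Restriction from the Hardy space of such an annulus to the middle circle has trace norm $O(1/\de)$. This proves (c).

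If the exponents are bounded, then $\Psi=I+O(1/L)$ for $|\ze|\ge L/4$, and we can repeat the construction with $\gamma=0$. Then $g=0$ and $c_j=\Theta_j(0)=O(1)$. The jumps of $R$ are again $I+O(\Lambda/L)$, and the rest of the proof is unchanged.
\end{proof}

\section{The logarithm of the determinant. Proof of Theorem \ref{log}}
\begin{lemma}\label{taylor}
Suppose that, for each $L\ge L_0$, a function $B_L(t)$ is analytic and has no zeros for $|t|\le\de/(4L)$, with $B_L(0)=1$ and $\ln|B_L|\le H$. Suppose that the Taylor coefficients $e_p$ of $\ln B_L$ with $p\le L/8$ do not depend on $L$. If $L_0\le cN$ and $1\le K\le cN$, then
\[
\ln B_{N/8}(1/n)=\sum_{p=1}^{K-1}e_pn^{-p}+O\big(H(C(L_0+K)/N)^K\big).
\]
\end{lemma}

\begin{proof}
By Carath\'eodory's inequality, the $p$th coefficient of $\ln B_L$ is at most $2H(4L/\de)^p$ in modulus. With $L=N/8$, the terms with $p>cN$ contribute $O(H2^{-cN})=O(H(CK/N)^K)$. For $K\le p\le cN$ take $L=L_0+8p$. The resulting bounds $2H(4(L_0+8p)/N)^p$ decrease geometrically.
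\end{proof}

Consider (\ref{y}) on $|u|=2\de$. By (iii), the mean value property, and the Borel-Carath\'eodory inequality,
\begin{equation}\label{base}
\ln|\mu_j|+2\Re\bt_j\ln\de=O(\lb),\qquad h_j=O(\lb)\quad\text{for }|u|\le3\de/2.
\end{equation}
Together with (i), this gives $\ln|y_j|=O(\lb+\ln N)$. Define $s$ by $e^{2s}=\max|y_j|\min|y_j|$. Then $\kappa^{-1}\le|y_j|e^{-s}\le\kappa$.

Apply the last part of Proposition \ref{RH} with $x=y$ and $\Lambda=C(\lb+\kappa)$. For every $L\ge C_1\Lambda$, the function $B_L(t)=\tau^\sharp(y,t)$ has no zeros. By homogeneity and (\ref{rough}), used with $C(\lb+\ln\kappa)$ in place of $\Lambda$, we have $\ln|B_L|\le Cm(\lb+\ln\kappa)^2$. For $L=N/8$ we have $|\phi e^{-s}|^{\pm1}\le e^{-L+\lb+|s|}\le e^{-L/2}$ on $\Ga_0^\pm$. Hence, by Propositions \ref{exact} and \ref{RH},
\[
D_n(f)=\cR_n(\bt)\,\tau^\sharp(y,1/n)\exp O(e^{-cN}/\de).
\]
Lemma \ref{taylor} and (\ref{Wp}) now give Theorem \ref{log}.

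To obtain Corollary \ref{cor}, take $K=2$, $\kappa=1$, and $\lb=C\ln(m+1)$. The remainder in (\ref{logf}) is then $O(m/N)$. Hilbert's inequality \cite{MV} states that the matrix $(1/(z_j-z_l))_{j\ne l}$ has norm $O(1/\de)$ on $\ell^2$. So (\ref{W1}) gives $W_1/n=O(m/N)$.

\section{The sum over representations. Proof of Theorem \ref{main}}\label{secmain}

\subsection{Integrals in high dimension}
Proposition \ref{RH}(a) allows $\arg\tau$ to vary by an amount proportional to $m$ on a torus. The next lemma shows that this does not harm the constant term. It is in the spirit of the zero-freeness results of \cite{Ba}. The use of the heat flow follows Brydges and Kennedy \cite{BK}. Let $\|\cdot\|_r$ be the supremum norm on $S_r=\{\theta\in\mathbb C^m:|\Im\theta_j|\le r\}$; for vectors we also take the maximum over the components.

\begin{lemma}\label{heat}
Let $F$, $H$ be analytic on $S_1$ and $2\pi$-periodic in each variable, and let $\|\nabla F\|_1\le1/100$. Then, with integrals over $[0,2\pi]^m$,
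\[
\int e^F\ne0,\qquad\Big|\int He^F\Big|\le\|H\|_1\Big|\int e^F\Big|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P_t=e^{t\nabla^2}$; this operator averages over real translations. Put $Z_t=\mathcal P_te^F$, $v_t=\nabla Z_t/Z_t$, and $H_t=\mathcal P_t(He^F)/Z_t$. Then
\begin{equation}\label{pde}
\partial_tH_t=\nabla^2H_t+2v_t\cdot\nabla H_t.
\end{equation}
The components of $v_t$ are the special cases $H=\partial_jF$. By (\ref{pde}),
\[
H_{t+h}(\theta)=(\mathcal P_hH_t)(\theta+2hv_t(\theta))+O(h^2).
\]
Therefore $\|H_t\|_{r(t)}$ does not increase as long as $Z_t\ne0$ on $S_{r(t)}$ and $-r'(t)\ge2\|v_t\|_{r(t)}$.

Suppose that at some time, which we call $0$, we have $\|v_0\|_r\le\epsilon\le r/66$. Take $r(t)=r-3\epsilon t$. By continuity, $\|v_t\|_{r(t)}\le\epsilon$ for $0\le t\le3$. No zero of $Z_t$ can appear in this process: as $\nabla\ln Z_t$ stays bounded, a first zero would force $Z_t\equiv0$, whereas $\mathcal P_t$ is injective.

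Cauchy's estimate in the direction of $v_t(\theta)$ gives $\|v_t\cdot\nabla v_t\|_{r-33\epsilon}\le\epsilon/24$. The $j$th component of $v_0$ has zero mean in $\theta_j$, since this mean lies in $i\mathbb Z$ and has modulus less than $1$. The operator $\mathcal P_3$ reduces the norm of such a function by a factor $2\sum_{k\ge1}e^{-3k^2}<1/4$. So Duhamel's formula gives $\|v_3\|_{r-33\epsilon}\le\epsilon/2$.

We iterate this step, starting from $r=1$, $\epsilon=1/100$. The total loss of width is $66/100$. Hence $|\mathcal P_t(He^F)|\le\|H\|_1|Z_t|$ at real points for all $t$. Letting $t\to\infty$ gives the inequality. The choice $H=e^{-F}$ shows that $\int e^F\ne0$.
\end{proof}

Let $\mathbb A_s$ be the polyannulus $\big|\ln|x_j|-\Re c_j-s\big|\le1$. By Proposition \ref{RH}(a), the winding numbers of $\tau$ on $\mathbb A_s$ vanish, and the lemma applies to $F=\ln\tau$. So, under (\ref{Lam}), for every $H$ analytic on $\mathbb A_s$,
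\begin{equation}\label{CT}
\CT\tau\ne0,\qquad|\CT(H\tau)|\le|\CT\tau|\,\sup_{\mathbb A_s}|H|.
\end{equation}

\subsection{A single term}
Put $\nu=C_*\lb$. We choose $C_*$ large, and then require $N/\lb$ to be large in terms of $C_*$. \emph{The constants in terms $O(\lb)$ below do not depend on $C_*$.} Note that $m\le1/\de\le n\le e^\lb$.

We may assume that $a_j,b_j\notin\mathbb Z$ and $D_n(f)\ne0$. Indeed, this is achieved by an arbitrarily small change of $\al$, $\bt$, $V$, which preserves (i) and (iii) with $2\lb$ in place of $\lb$. Our estimates (\ref{term}) and (\ref{final}) pass to the limit.

Let $r\in\mathbb R^m$ be neutral. Passing from $\bt$ to $\bt+r$ adds $\Phi_r$ to $\ln|f_+/f_-|$ at distance more than $\lb/n$ from the $z_j$. Hence it changes $h_j$ by $O(\|r\|)$ for $|u|\le3\de/2$. Comparing $\Phi_r(z_j)$ with the mean of $\Phi_r$ over $|z-z_j|=\de$, we also get
\begin{equation}\label{rj}
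2|r_j|\ln(N/\lb)\le\|r\|.
\end{equation}
Thus, if $\|r\|\le4\nu$, the ratios $M_j/\lb$ for $\bt+r$ are as small as we wish, and (\ref{Lam}) holds with $\Lambda=C\nu$ for every $L\ge C_1\Lambda$.

Take $r=k\in\cN$, and consider $\tau$, $\tau^\sharp$ for $\bt+k$. By Proposition \ref{RH}(b) and (\ref{CT}) with $H=\tau^\sharp/\tau-1$,
\[
\CT\tau^\sharp=\CT\tau\cdot\big(1+O(e^{-L/32})\big)\ne0.
\]
By (\ref{rough}), $\ln|\CT\tau^\sharp|\le Cm\Lambda^2$. So Lemma \ref{taylor} applies to $B_L=\CT\tau^\sharp$, and $e_p=E_p(\bt+k)$ by (\ref{Ep}). From now on $t=1/n$ and $L=N/8$. Lemma \ref{shift} with $l=0$ gives, for $k\in\cN$,
\begin{equation}\label{term}
T_k(\bt)=\mathbf z^{nk}\cR_n(\bt+k)\exp\Big\{\sum_{p=1}^{K-1}\frac{E_p(\bt+k)}{n^p}+O\Big(m\lb^2\Big(\frac{C\lb}N\Big)^K+e^{-\lb}\Big)\Big\}.
\end{equation}

\subsection{An obstacle problem}
Write $c_j(r)$ and $g_r$ for the objects of Section \ref{secRH} which correspond to $\bt+r$. The next lemma assigns to each term of (\ref{series}) a representation with which it will be compared.

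\begin{lemma}\label{obst}
Let $k\in\mathbb Z^m$ and $\varsigma_j=\operatorname{sgn}k_j$. There are $k'\in\cN$, with each $k_j'$ between $0$ and $k_j$, and $s\in\mathbb R$ such that
\begin{gather}
\varsigma_j\big(\Phi_{k'}(z_j)-\Re c_j(k')-s\big)\le-\nu+O(\lb)\qquad\text{if }k_j'\ne k_j,\label{o1}\\
|\Phi_{k'}+2\Re g_{k'}-s|\le3\nu\qquad\text{on }\Ga_0^\pm.\label{o2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the ball $\|r\|\le3\nu$ in the space of real neutral vectors. For $r^0\in\mathcal B$ and $0\le\vartheta\le1$, minimize
\[
-\frac12\sum_jr_j\Phi_r(z_j)+\vartheta\sum_jr_j\Re c_j(r^0)-\nu\sum_j\varsigma_jr_j
\]
over the neutral $r$ with each $r_j$ between $0$ and $k_j$. The quadratic part is the logarithmic energy of the charges $r_j$, spread uniformly on the circles $O_j=\{|z-z_j|=\lb/n\}$. It is positive definite on neutral vectors. So the minimizer $r=\mathcal F_\vartheta(r^0)$ is unique and depends continuously on $(\vartheta,r^0)$. There is a Lagrange multiplier $s$ for which $Y_j=\Phi_r(z_j)-\vartheta\Re c_j(r^0)-s$ satisfies
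\begin{equation}\label{KKT}
\varsigma_jY_j\ge-\nu\quad\text{if }r_j\ne0,\qquad\varsigma_jY_j\le-\nu\quad\text{if }r_j\ne k_j.
\end{equation}

\emph{Step 1: an a priori bound.} Suppose that $r=r^0$, or that $\vartheta=0$. We claim that $\|r\|<3\nu$. The function $\Phi_r$ is the integral of $\ln|z-\cdot|$ against uniform masses $2r_j$ on the circles $O_j$. For each $j$ with $|r_j|\ge1$, add to this density the first harmonic whose exterior potential is $2\vartheta\Re(p_j/(z-z_j))$, with $p_j$ from (\ref{dip}). Its amplitude is $4\vartheta n|p_j|/\lb\le C\vartheta r_j^2/\lb\le|r_j|$. So \emph{the measure on $O_j$ keeps the sign of $r_j$}.

Let $\Phi_r+\Xi$ be the new potential. The oscillation of $\Xi$ on each $U_j'$ is $O(\lb)$. Outside $\Delta$, the remainders in (\ref{dip}) add up to $O(\lb^2/L)$, and the omitted dipoles to $O(\ln(m+1)/N)$. So, by (\ref{cg}),
\begin{equation}\label{Xi}
\Xi=2\vartheta\Re g_{r^0}+O(\lb)\ \text{ outside }\Delta,\qquad\Xi=-\vartheta\Re c_j(r^0)+O(\lb)\ \text{ on }U_j'.
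\end{equation}
The potential of the charges $r_l$, $l\ne j$, is harmonic in $|z-z_j|\le\de$, with oscillation at most $\|r\|$. It follows that on $O_j$
\[
\Phi_r+\Xi-s=Y_j+O(\lb+\|r\|\lb/N).
\]
If $r\ne0$, both signs occur among the $r_j$. The function $\Phi_r+\Xi$ is continuous on the Riemann sphere. It is subharmonic off the circles with $r_j<0$, where $Y_j\le\nu$, and superharmonic off those with $r_j>0$, where $Y_j\ge-\nu$. By the maximum principle,
\[
|\Phi_r+\Xi-s|\le\nu+O(\lb+\|r\|\lb/N)\quad\text{everywhere}.
\]
Taking oscillations over $U_j'$, we get $\|r\|<3\nu$, and hence
\begin{equation}\label{glob}
|\Phi_r+\Xi-s|\le2\nu.
\end{equation}
If $r=0$, then $\Phi_r=\Xi=0$ and $Y_j=-s+O(\lb)$. In this case we can move $s$ into $[-2\nu,2\nu]$ without violating (\ref{KKT}), and (\ref{glob}) holds again.

\emph{Step 2: a fixed point.} By Step 1, $\mathcal F_0$ is a constant in the interior of $\mathcal B$, and no $\mathcal F_\vartheta$ has a fixed point on $\partial\mathcal B$. By homotopy invariance of the Brouwer degree, $\mathcal F_1$ has a fixed point $r\in\mathcal B$.

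\emph{Step 3: rounding.} Put $k_j'=\lfloor r_1+\dots+r_j\rfloor-\lfloor r_1+\dots+r_{j-1}\rfloor$. Then $k'$ is neutral and $|k_j'-r_j|<1$. So $k_j'$ lies between $0$ and $k_j$, and $k_j'\ne k_j$ implies $r_j\ne k_j$. The partial sums of $k'-r$ are bounded by $1$. Summation by parts gives $\Phi_{k'-r}=O(\ln n)=O(\lb)$ in the annulus, and so $k'\in\cN$.

It also gives $\sum_{l\ne j}(k_l'-r_l)(z+z_l)/(z-z_l)=O(1/\de)$ on $U_j'$. Hence $a_j$, $b_j$, $h_j$ change only by $O(1)$ when $r$ is replaced by $k'$. Therefore $c_j$ and $g$ for $\bt+r+\eta(k'-r)$ are analytic in the complex variable $\eta$ for $|\eta|\le\lb$. By (\ref{cg}) they are $O(\lb^2)$ there. By Schwarz's lemma, they change by $O(\lb)$ between $\eta=0$ and $\eta=1$. Now (\ref{o1}) follows from (\ref{KKT}), and (\ref{o2}) from (\ref{Xi}) and (\ref{glob}).
\end{proof}

\subsection{Summation}
Fix $k\in\mathbb Z^m$ and take $k'$, $s$ from Lemma \ref{obst}. Put $l=k-k'$ and $|l|=\sum|l_j|$, and let $y'$ correspond to $\bt+k'$. By (\ref{y}) and (\ref{base}),
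\[
\ln|y_j'|=\Phi_{k'}(z_j)+O(\lb)+\ln\Big|\lb^{-2(\bt_j+k_j')}\frac{\Ga(1+a_j+k_j')}{\Ga(1+b_j-k_j')}\Big|.
\]
If $l_j>0$, then $k_j'\ge0$, and the last term is at most $O(\lb)$ by (i) and (\ref{Gam}) with $M=\lb$. If $l_j<0$, it is at least $-O(\lb)$ for the same reason. So (\ref{o1}) shows that, on the polyannulus $\mathbb A_s$ for $\bt+k'$,
\[
\prod_j|y_j'/x_j|^{l_j}\le e^{-\nu|l|/2}.
\]
By (iii) and (\ref{o2}), Proposition \ref{RH}(c) applies to $\bt+k'$, so that $\tau_*/\tau=1+O(e^{-L/4})$ on $\mathbb A_s$. We now use (\ref{CT}) for $\bt+k'$ with three choices of $H$: the function $\tau_*/\tau-1$, the monomial $\prod(y_j'/x_j)^{l_j}$, and this monomial times $\tau_*/\tau$. By Lemma \ref{shift}, we obtain for the terms at $\bt$
\[
T_{k'}^*=T_{k'}\big(1+O(e^{-L/4})\big),\qquad|T_k|+|T_k^*|\le3e^{-\nu|k-k'|/2}|T_{k'}|.
\]

Let $\cN'\subset\cN$ be the set of all $k'$ which arise in this way. If $k\notin\cN'$, then $k\ne k'$. Since $m\le e^\lb$,
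\[
\sum_{l\in\mathbb Z^m\setminus0}e^{-\nu|l|/2}\le(1+3e^{-\nu/2})^m-1\le e^{-\lb}.
\]
Hence $\sum_{k\notin\cN'}(|T_k|+|T_k^*|)\le3e^{-\lb}\sum_{k\in\cN'}|T_k|$, and (\ref{series}) gives
\begin{equation}\label{final}
\Big|D_n(f)-\sum_{k\in\cN}T_k\Big|\le Ce^{-\lb}\sum_{k\in\cN}|T_k|.
\end{equation}
Distribute this difference among the terms in proportion to $|T_k|$. Each $T_k$ is then multiplied by $1+O(e^{-\lb})$, and (\ref{term}) yields (\ref{mainf}). Finally, if $C\lb/N\le e^{-5}$, then $m\lb^2(C\lb/N)^{[\lb]}=O(e^{-\lb})$. This completes the proof of Theorem \ref{main}.

\end{document}
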